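\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}}
\begin{document}

\begin{center}
{\Large\bf D-brane Interactions, World-sheet Index and K3}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For any two half-BPS D-branes on any K3 we split the cylinder amplitude,
exactly in $\alpha'$, into an attractive part and a part proportional to the
world-sheet Witten index. When the index vanishes or has the appropriate
sign, branes with no common supersymmetry attract at every distance. For the
other sign we obtain a sharp bound on the repulsion, and show that the force
is removed exactly when the open string spectrum coincides with that of a
definite flat intersection.
\end{abstract}

The force between two D-branes can be followed from long distances down to
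the string scale, because to lowest order it is a single cylinder diagram
\cite{pol}. For dissimilar branes it can have either sign. Parallel flat
branes whose dimensions differ by $\Delta$ attract for $\Delta=2$, feel no
force for $\Delta=4$ and repel for $\Delta=6$ \cite{diff}. Arfaei and Sheikh
Jabbari \cite{AS} asked which part of the string reduces or removes the
attraction. They proposed the $DN$ modes, which they identified through
world-sheet parity with the exchange of $B_{\mu\nu}$.

The force has since been worked out for flat branes at angles \cite{angles}
and with general constant fluxes \cite{JLWZ}. On the orbifold $T^4/Z_2$,
Gaberdiel and Sen found pairs of BPS branes whose amplitude vanishes without
supersymmetry \cite{GS}. These calculations use free fields. In interacting
backgrounds it is known that the amplitude vanishes for mutually
supersymmetric branes \cite{gep}, and the long range force follows from the
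exchange of massless fields \cite{long}. We know of no result which fixes the
sign at string scale distances on a general K3, where the open string
spectrum cannot be computed.

Here we show that the spectrum is not needed. The part of the amplitude
which can oppose the attraction is the Witten index of the stretched string
times a universal function. This gives (A) a sign rule valid at all
distances, (B) a necessary and sufficient condition for the absence of a
force, and (C) a sharp bound on the repulsion. They hold at cylinder order
for every pair of half-BPS branes, at every non-singular point of the moduli
space of K3 or $T^4$. The flat branes with $\Delta\le6$ are special cases.

Let us first see why parity does not give the required splitting. The $NSNS$
boundary state of a flat brane is an exponential of the bilinears
$\alpha_{-n}\cdot M\cdot\tilde\alpha_{-n}$ and
$\psi_{-r}\cdot M\cdot\tilde\psi_{-r}$, where $M$ is the reflection matrix.
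World-sheet parity replaces $M$ by its transpose. Without flux $M$ is
symmetric, so the state is even and no odd $NSNS$ field of any mass is
exchanged. The massless exchange between parallel branes is proportional to
${\rm tr}(M_1M_2)-2=8-2\Delta$. This is the sum of the terms $8-\Delta$ and
$-\Delta$ of \cite{AS}, but, as is now well known \cite{JLWZ}, all of it comes
from the graviton and the dilaton.

We consider type II theory on $R^{1,5}$ times a unitary $N=(4,4)$
superconformal theory with $c=6$, and two static branes. In $R^{1,5}$ their
reflection matrices differ by a rotation through $2\pi\theta$ in one spatial
plane, with $0\le\theta<1$. This describes an angle $\pi\theta$ or a magnetic
flux, and $\theta=1/2$ gives two $DN$ directions. A second plane will be added
later.

In the internal theory each brane is a unitary half-BPS boundary condition,
and we assume that the partition function of the stretched string is
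discrete and finite. We use the standard description of such branes
\cite{bps}. Each of them glues the left and right $N=4$ algebras by an
automorphism which fixes the $N=1$ supercurrent. These automorphisms form
$SO(3)$, so the two gluings differ by a rotation through an angle $2\pi\phi$
about some axis. The current $J$ along this axis belongs to an $N=2$ algebra
preserved by both branes. The other two $su(2)$ currents have $J_0$ charges
$\pm2$ and monodromies $e^{\pm2\pi i\phi}$.

The charges in the internal $NS$ sector therefore lie in $\phi+Z$. The
orientations of the branes fix $\phi$ modulo 2 through
$(-1)^F=e^{i\pi(J_0-\phi)}$, and by reversing the axis we can take
$0\le\phi\le1$. The relative rotation acts on the space-time supercharges with
eigenvalues $e^{i\pi(\pm\phi\pm\theta)}$. Thus the branes share one of these
supercharges exactly when $\phi=\theta$.

The twist of the $su(2)$ currents is removed by spectral flow \cite{SS}, after
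which they generate a level one current algebra. The internal Hilbert space
${\cal H}$ is then a sum of copies of its two unitary representations. It
follows that ${\cal H}$ is invariant under integral spectral flow, and that
with $q=e^{-2\pi t}$
\be\label{X}
X(y)\equiv\Tr_{\cal H}\,y^{J_0}q^{L_0-1/4}
=\sum_{j=0,1}f_j(t)\sum_{Q\in\phi+j+2Z}y^Qq^{Q^2/4}.
\ee
The $f_j$ are unknown series in $q$ with non-negative coefficients. Neither
is zero. Indeed $\{G^+_r,G^-_{-r}\}=2L_0+2rJ_0+2(r^2-\frac14)$ is positive on
any given state for large $r$, so the supercurrents connect the two classes
of charges.

Besides the Dedekind function $\eta$ we need
\be
T_x=\sum_{n\in Z}q^{(x+2n)^2/4},\qquad
\vartheta(a)=\sum_{n\in Z}(-1)^nq^{(n+\frac12-a)^2/2}.
\ee
The function $T_x$ is positive, even in $x$ and of period 2. The triple
product
\be
\vartheta(a)=q^{(\frac12-a)^2/2}\prod_{n\ge1}(1-q^n)(1-q^{n-a})(1-q^{n-1+a})
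\ee
shows that $\vartheta(a)$ has the sign of $\sin\pi a$ for all $t$, and that
$\vartheta(a)\simeq2\pi ta\,\eta^3$ for small $a$. In the double sum for
$\vartheta(a)\vartheta(b)$ use $m+n$ and $m-n$ as summation variables. They
are both even or both odd, which gives
\be\label{id}
\vartheta(a)\vartheta(b)=T_{a+b+1}T_{a-b}-T_{a+b}T_{a-b+1}.
\ee
From now on we put $a=(\phi+\theta)/2$, $b=(\phi-\theta)/2$ and
\be\label{D}
D=T_{\phi+1}T_\theta-T_\phi T_{\theta+1}=\vartheta(a)\vartheta(b).
\ee
For every $t$, $D$ has the sign of $\phi-\theta$.

The functions $f_0$ and $f_1$ are not independent. Since
$\{G^+_{-1/2},G^-_{1/2}\}=2L_0-J_0$, all states except the chiral primaries
cancel in pairs from the Witten index
$\chi=\Tr_{\cal H}(-1)^Fq^{L_0-J_0/2}$. Substituting (\ref{X}) we find
\be\label{index}
f_0T_{\phi+1}-f_1T_\phi=\chi .
\ee
The integer $\chi$ is topological \cite{DF}. It is minus the Mukai product of
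the $RR$ charge vectors, so that $\chi=-\Sigma_1\cdot\Sigma_2$ for branes
wrapped on two-cycles $\Sigma_1,\Sigma_2$.

Now we turn to the amplitude. Let the branes share $p+1$ flat directions and
be separated by $Y$. Per unit of common volume the potential is \cite{pol}
\be\label{V}
V(Y)=-\int_0^\infty\frac{dt}{t}\,(8\pi^2\alpha't)^{-(p+1)/2}\,
e^{-Y^2t/2\pi\alpha'}\,Z(t),\qquad Z={\bf NS}-{\bf R},
\ee
where ${\bf NS}$ and ${\bf R}$ are the GSO projected traces of
$q^{L_0-c/24}$ over the light-cone modes. We omit positive multiplicities
such as the Landau degeneracy. The attractive force is
\be\label{F}
F(Y)=\frac{dV}{dY}=\frac{Y}{\pi\alpha'}\int_0^\infty dt\,
(8\pi^2\alpha't)^{-(p+1)/2}\,e^{-Y^2t/2\pi\alpha'}\,Z(t).
\ee
``At all distances'' will mean for all $Y>Y_0$, where $Y_0\ge0$ is the
separation below which the stretched string has a tachyon.

The four flat bosons contribute $\eta^2C$, with the positive function
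\be
C=\eta^{-6}\quad(\theta=0),\qquad
C=\frac{1}{\eta^3\,\vartheta(\theta)}\quad(0<\theta<1).
\ee
The four flat $NS$ fermions contribute $\eta^{-2}$ times a sum over the
lattice $Z^2+(\theta,0)$. Rearranged as in (\ref{id}), this sum is
\be\label{flatf}
\sum_{k=0,1}T_{\theta+k}\sum_{m\in\theta+k+2Z}q^{m^2/4},
\ee
where $m$ is their $U(1)$ charge and $k$ is their fermion number modulo 2.
The GSO projection keeps the terms of (\ref{X}) and (\ref{flatf}) with $j+k$
odd. The $R$ sector is obtained by half a unit of spectral flow, which shifts
both $Q$ and $m$ by one and leaves their coefficients unchanged. Hence
\begin{align}
{\bf NS}&=C\,\big(f_0T_\phi\,T_{\theta+1}^2+f_1T_{\phi+1}\,T_\theta^2\big),\\
{\bf R}&=C\,\big(f_0T_{\phi+1}+f_1T_\phi\big)\,T_\theta T_{\theta+1}.
\end{align}
The difference factorizes,
\be\label{fact}
Z=C\,D\,\big(f_1T_\theta-f_0T_{\theta+1}\big).
\ee
When we eliminate $f_0$ by means of (\ref{index}), the coefficient of $f_1$
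produces the factor $D$ a second time:
\be\label{main}
\boxed{\;Z=\frac{C}{T_{\phi+1}}\Big(f_1\,D^2-\chi\,T_{\theta+1}\,D\Big).\;}
\ee
This is the splitting we were looking for. All the unknown spectral data
stand in front of a perfect square, and only the index term can be negative.
Since $C$, $T_x$ and $f_1$ are positive, (\ref{F}) and (\ref{main}) prove

\medskip
\noindent{\bf (A)} {\it If $\phi\neq\theta$ and $\chi\,(\phi-\theta)\le0$, the
branes attract at all distances.}
\medskip

In particular, for $\chi=0$, or for $\theta=0$ and $\chi\le0$, the vanishing
of the force at a single distance already implies a common supersymmetry.

To find all cases in which the force is removed, we compare with flat space.
For two planes in $R^4$ meeting at angles $\pi\theta_1,\pi\theta_2$, the free
field traces give $\phi=\theta_1+\theta_2$ and
\be\label{flat}
f_j=\frac{T_{\theta_1-\theta_2+j}}{|\vartheta(\theta_1)\vartheta(\theta_2)|},
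\qquad \chi={\rm sign}\big(\vartheta(\theta_1)\vartheta(\theta_2)\big).
\ee
With these values (\ref{fact}) is the familiar amplitude for three angles
\cite{angles,JLWZ}. The choice $(\theta_1,\theta_2)=(a,b)$ has
$f_j=T_{\theta+j}/|D|$ and $Z=0$. We call it the reference intersection.

\medskip
\noindent{\bf (B)} {\it The force vanishes on an interval of $Y$ if and only
if either $\phi=\theta$, or $\chi\,(\phi-\theta)>0$ and the weights and
charges of ${\cal H}$, with their multiplicities, are those of $|\chi|$ copies
of the reference intersection.}
\medskip

Both conditions are sufficient by (\ref{fact}). For the converse, $F/Y$ is a
Laplace transform in $Y^2$, so its vanishing on an interval implies $Z=0$ for
all $t$. If $\phi\ne\theta$, then (\ref{main}) gives
$f_1=\chi T_{\theta+1}/D$, and (\ref{index}) with (\ref{D}) gives
$f_0=\chi T_\theta/D$. Positivity requires $\chi D>0$. Thus $X(y)$ is $|\chi|$
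times the character of the reference intersection, which proves (B).

The second alternative does occur on K3, and the degeneracy found in
\cite{GS} provides a test. On $T^4/Z_2$ with radii $R_i$, take a fractional
D0-brane and a fractional anti-D0-brane at the same fixed point, with equal
twisted charges. Then $\theta=0$, $\phi=1$, and the orbifold projection gives
\be
f_0=\frac{T_1(\Lambda+\Theta_3^2\Theta_4^2)}{2\eta^6},\quad
f_1=\frac{T_0(\Lambda-\Theta_3^2\Theta_4^2)}{2\eta^6},\quad
\Lambda=\prod_{i=1}^4\sum_{w\in Z}q^{w^2R_i^2/\alpha'},
\ee
where $\Theta_i$ are the Jacobi theta constants. The identities
$\Theta_2^2=2T_0T_1$ and $\Theta_2\Theta_3\Theta_4=2\eta^3$ give $\chi=2$. At
$R_i^2=\alpha'/2$ we have $\Lambda=\Theta_3^4$, and
$\Theta_3^2\pm\Theta_4^2=2T_0^2,\,2T_1^2$ turns these expressions into
$f_j=2T_j/\Theta_4^2$. Since $D=\Theta_4^2$, this is twice the character of
the reference intersection, as (B) demands. Larger radii give repulsion and
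smaller radii give attraction. So when $\chi(\phi-\theta)>0$ the sign is not
determined by $\chi$, $\phi$ and $\theta$.

In that case the strength of the repulsion can still be bounded. We use the
separation of a character into short and long multiplets, which was
introduced for the closed string on K3 in \cite{EOTY}.

\medskip
\noindent{\bf (C)} {\it Let $\chi\,(\phi-\theta)>0$. Put $Q=\phi$ if
$\phi>\theta$, and $Q=\phi+1$ if $\phi<\theta$. Then $Z(t)\ge|\chi|\,U(t)$ for
all $t$, where
\be\label{U}
U=\frac{C\,D\,|\vartheta(b)|}{\eta^3}\sum_{n\in Z}(-1)^n\,
\frac{q^{\frac12(n-b)^2+(Q-\frac12)(n-b)}}{1-q^{\,n-b}}\ \le\ 0 .
\ee
At every distance the repulsion is therefore at most $|\chi|$ times the one
computed from $U$, which depends on the K3 and on the internal boundary
conditions only through $\phi$.}
\medskip

The proof needs two known facts about unitary $N=2$ modules with $c=6$. The
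charge of a chiral primary lies between $0$ and $2$ \cite{LVW}. For $0<Q<2$,
the irreducible module of a chiral primary of charge $Q$ has the character
\cite{Dob}
\be\label{short}
\Tr\,y^{J_0}q^{L_0-1/4}=
\frac{q^{-1/8}\,\Theta_3(y)}{\eta^3}\,\frac{y^Qq^{Q/2}}{1+yq^{1/2}},
\qquad \Theta_3(y)=\sum_{m\in Z}y^mq^{m^2/2}.
\ee

Suppose first that $\phi>\theta$ and $\chi>0$. There are at least $\chi$
chiral primaries with $(-1)^F=1$. As $0<\phi\le1$, their only possible charge
is $\phi$. If instead $\phi<\theta$ and $\chi<0$, there are at least $|\chi|$
chiral primaries with $(-1)^F=-1$. As $0\le\phi<1$, their only possible charge
is $\phi+1$. In both cases $0<Q<2$, and ${\cal H}$ contains $|\chi|$ orthogonal
copies of the module (\ref{short}).

It also contains all their integral spectral flows. The flow by $n$ units
replaces a character $x(y)$ by $q^{n^2}y^{2n}x(yq^n)$, so the characters of
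one orbit add up to
\be\label{orbit}
X_Q(y)=\frac{q^{-1/8}\,\Theta_3(y)}{\eta^3}\sum_{n\in Z}
\frac{y^{Q+n}\,q^{Q/2+nQ+n^2/2}}{1+yq^{n+1/2}} .
\ee
The lowest state of the $n$-th module has charge $Q+n$ for $n\ge0$ and
$Q+n-1$ for $n<0$. The modules are therefore inequivalent, and mutually
orthogonal in ${\cal H}$. Hence $X-|\chi|X_Q$ is the character of their
orthogonal complement. It is invariant under spectral flow, so it again has
the form (\ref{X}), with non-negative coefficients $f'_j$.

To evaluate the contribution of one orbit, define for any character of the
form (\ref{X})
\be
E(w)=q^{(w-\frac12)^2}\,\Tr\,(-1)^Fq^{L_0-\frac14+(w-\frac12)J_0}
=f_0T_{\phi+2w+1}-f_1T_{\phi+2w}.
\ee
By (\ref{index}) and (\ref{fact}), the index is $E(0)$ and the amplitude is
$-CD\,E(-b)$. Insert (\ref{orbit}) and use
$\Theta_3(-q^{w-1/2})=q^{-(w-1/2)^2/2}\vartheta(w)$. The result is the
Appell--Lerch sum
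\be
E_Q(w)=(-1)^{Q-\phi}\,\frac{\vartheta(w)}{\eta^3}\sum_{n\in Z}(-1)^n\,
\frac{q^{\frac12(n+w)^2+(Q-\frac12)(n+w)}}{1-q^{\,n+w}} .
\ee
As $w\to0$ only the term $n=0$ survives, and the index of the orbit is
$(-1)^{Q-\phi}$. This equals the sign of $\chi$ and also that of $b$. So the
complement has index zero, and $-CD\,E_Q(-b)$ is the function $U$. Applying
(\ref{main}) to the complement we obtain
\be\label{dec}
Z=|\chi|\,U+\frac{C\,D^2f_1'}{T_{\phi+1}}\ \ge\ |\chi|\,U .
\ee
Finally, the reference intersection has $|\chi|=1$ and $Z=0$, so (\ref{dec})
applied to it gives $U\le0$. This completes the proof of (C).

The bound is sharp in two senses. It is an equality when ${\cal H}$ consists
of the $|\chi|$ orbits alone, so no better bound follows from unitarity and
spectral flow. Moreover, for any actual pair of boundary conditions with
$\chi\ne0$, $Z/(|\chi|U)\to1$ at fixed $t$ as $\theta$ approaches $\phi$ from
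the side where (C) applies. This is because the index term in (\ref{main}) is
of first order in $D$, while the remainder in (\ref{dec}) is of second order.

The sign rule extends to a second flat plane, rotated by $2\pi\theta'$, which
is the most general spatial rotation in $R^{1,5}$. If both angles are non-zero,
only one direction separates the branes. The two chiralities of the $R$
sector then describe the two sides \cite{BGL} and are exchanged by
$\theta'\to-\theta'$. In (\ref{flatf}) the coefficient becomes
$T_{\theta-\theta'+k}$ and the charge runs over $\theta+\theta'+k+2Z$. The same
algebra gives
\be
Z=\frac{D_+\,\big(f_1D_--\chi\,T_{\theta-\theta'+1}\big)}
{|\vartheta(\theta)\vartheta(\theta')|\;T_{\phi+1}},
\ee
where $D_\pm$ is (\ref{D}) with $\theta$ replaced by $\theta\pm\theta'$. By
(\ref{id}), $D_\pm$ has the sign of
$\cos\pi(\theta\pm\theta')-\cos\pi\phi$. Whenever $\chi D_-\le0$, the force
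therefore has one sign at all distances, that of $D_+(D_--\chi)$.

As a check on (\ref{main}) we extract the massless closed strings for
particles in six dimensions, $p=\theta=0$. For small $t$,
\be
T_x\simeq\frac{1+2e^{-\pi/2t}\cos\pi x}{\sqrt{2t}},\qquad
\eta^{-6}\simeq t^3e^{\pi/2t},\qquad X(1)\simeq\frac{\mu}{2}\,e^{\pi/2t},
\ee
where $\mu/2$ is the product of the couplings of the two boundary states to
the vacuum. Equation (\ref{index}) shows that $f_0/f_1\to1$, so
$f_1\simeq\frac14\mu\sqrt{2t}\,e^{\pi/2t}$. With $s=1-\cos\pi\phi$ we find
$Z\simeq2t^2s(\mu s-\chi)$ and
\be\label{lr}
V\simeq-\frac{\pi\alpha'}{Y^3}\,s\,(\mu s-\chi).
\ee

In the low energy theory the charge vectors split as $\gamma_i^++\gamma_i^-$
along the positive and negative subspaces of $R^{4,20}$. The masses are
proportional to $|\gamma_i^+|$, and $\pi\phi$ is the angle between
$\gamma_1^+$ and $\gamma_2^+$. Using Euclidean products,
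$\chi=\gamma_1^-\cdot\gamma_2^--\gamma_1^+\cdot\gamma_2^+$. If we identify
$\mu$ with $|\gamma_1^+||\gamma_2^+|$, then
\be
s(\mu s-\chi)=|\gamma_1^+||\gamma_2^+|+\cos\pi\phi\;\gamma_1^-\cdot\gamma_2^-
-\big(\gamma_1^+\cdot\gamma_2^++\gamma_1^-\cdot\gamma_2^-\big).
\ee
The three terms have the form expected from the exchange of the graviton and
dilaton, of the K3 moduli, and of the $RR$ vectors.

Moving branes are described by the continuation $\theta\to iv/\pi$, where $v$
is the relative rapidity \cite{Bac}. To lowest order in $v$, the pole of $C$
supplies the integral along the trajectory, and the potential is (\ref{V})
with $C=\eta^{-6}$. For mutually supersymmetric particles $\phi=0$, so
$D\simeq v^2t^2\eta^6$. All the oscillators cancel from the index term, and
\be
V=\frac{\pi\alpha'\chi\,v^2}{2Y^3}+O(v^4)
\ee
at every distance. For $\chi=-1$ this is the attractive $v^2$ potential found
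in \cite{AS} for $\Delta=4$. Its exactness in $\alpha'$ is the mechanism
explained in \cite{DKPS}. When $\chi=0$ the leading term is
\be
V\simeq-v^4\int_0^\infty dt\;t^3\,(8\pi^2\alpha't)^{-1/2}\,
e^{-Y^2t/2\pi\alpha'}\,\frac{\eta^6f_1}{T_1}.
\ee
It depends on the unknown spectrum, but it is attractive at all distances on
every K3. In flat space $f_1=T_1/\eta^6$, and it reduces to the known
$-\frac{15}{16}(2\pi\alpha')^3v^4/Y^7$.

We end with some examples. Among the flat systems of \cite{AS}, $\Delta=2$ has
$(\chi,\phi,\theta)=(0,\frac12,0)$ and attracts by (A). The case $\Delta=4$
and the perpendicular $p,p+2$ branes have $(-1,0,0)$, so that $D=0$. The case
$\Delta=6$ has $(-1,0,\frac12)$, and its repulsion is due to the index term.
On an arbitrary K3, for any pair of half-BPS branes with the charges below,
we find the following.

\medskip\noindent In type IIA theory:
\begin{itemize}
\item A D0-brane and a D2-brane on a two-cycle ($\chi=0$) attract at all
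distances unless $\phi=0$.
\item The same holds for D2-branes on two-cycles with
$\Sigma_1\cdot\Sigma_2\ge0$, and for a D0-brane and a D4-brane on K3 with
$\chi=-1$.
\item A D0-brane and a D6-brane on K3 ($\chi=-1$, $\theta=\frac12$) attract
at all distances for $\phi>\frac12$, and obey (C) for $\phi<\frac12$.
\end{itemize}
In type IIB theory:
\begin{itemize}
\item A D1-brane and a D3-brane on a two-cycle ($\chi=0$) attract at all
distances, at any angle $\theta\ne\phi$.
\item A D1-brane and a D5-brane on K3 ($\chi=-1$) attract at all distances
for $\theta<\phi$, and obey (C) for $\theta>\phi$.
\end{itemize}

The argument is special to $SU(2)$ holonomy, where (\ref{X}) contains two
unknown functions and the index removes one of them. On a general
Calabi--Yau threefold there are three, and our method does not determine the
sign of the force.

\end{document}
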